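\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\F}{\mathcal{F}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\zzd}{{\mathbb{Z}^d}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\LP}{\mathbb{L}_p}
\newcommand{\KP}{\mathbb{K}_p}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Ker}{\mathrm{Ker}}

\begin{document}

\title{Strong Transitivity of Group Cellular Automata on Arbitrary Group Shifts: Nilpotency and Decidability}
\author{Claude}
\date{Autonomous unpublished manuscript}
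\maketitle

\begin{abstract}
A dynamical system is strongly transitive if the forward images of each non-empty open set cover the space. Castronuovo, Dennunzio and Margara showed that this property is decidable for group cellular automata on full shifts, where it forces the alphabet to be abelian, and they asked about group shifts. We prove that strong transitivity is decidable for group cellular automata on arbitrary group shifts, over every finite group and in every dimension $d$. An automaton is strongly transitive if and only if the group shift is nilpotent and the associated primes of its modules of characters satisfy an explicit condition. Non-abelian examples exist for all $d\geq2$: the finite quotients of the $d$-dimensional group shifts that carry a strongly transitive group cellular automaton are exactly the finite nilpotent groups of class at most $d$. On full shifts we replace polynomial factorization by a determinant test, which answers another question of the same authors. The test runs in randomized polynomial time even when the dimension is part of the input and the neighbourhood is written in binary.
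\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{group shift} is a closed shift-invariant subgroup $X$ of $G^\zzd$, where $G$ is a finite group. A \emph{group cellular automaton} (GCA) on $X$ is a continuous endomorphism of $X$ that commutes with the shifts. Group shifts arise even if one starts from the full shift $G^\zzd$, since they include the kernels, the images and the limit sets of GCAs. They are of finite type by a theorem of Kitchens and Schmidt~\cite{KS}, so they can be given as inputs to algorithms.

A map is \emph{strongly transitive} if the forward images of each non-empty open set cover the whole space. For a surjective GCA $\F$, this means that the union of the kernels of the iterates $\F^n$ is dense. The condition asks for a suitable time for each of infinitely many patterns, so it does not suggest an algorithm.

On full shifts, strong transitivity was studied for linear and additive cellular automata in~\cite{MM,DFGM}. The closest work to ours is the recent paper of Castronuovo, Dennunzio and Margara~\cite{CDM}. They prove that a strongly transitive GCA on $G^\zzd$ can exist only if $G$ is abelian, and they characterize the abelian case through the irreducible factors of characteristic polynomials. Their criterion is analogous to that of Krzy\.zewski~\cite{Krz} for exact endomorphisms of tori. It gives an algorithm which, for fixed $d$, is polynomial in $|G|$, in the number $k$ of neighbours and in the radius $\varrho$. They leave open the case of group shifts, and they ask whether factorization can be avoided.

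On arbitrary group shifts, B\'eaur and Kari~\cite{BK} proved that injectivity, surjectivity, equicontinuity and sensitivity of GCAs are decidable, and we use their effective constructions. The description of dynamical properties of compact abelian groups by associated primes goes back to~\cite{KS,Schmidt}. For abelian group shifts, that method and Krull's intersection theorem are enough for our problem. The main difficulty is the non-abelian case, which on group shifts can no longer be discarded.

\medskip\noindent
\textbf{Our contributions.}
\begin{itemize}
\item A group shift that carries a strongly transitive GCA is a nilpotent group (Theorem~\ref{thm:nilpotent}). From this we obtain an algebraic characterization of strong transitivity on all group shifts (Theorem~\ref{thm:char}).
\item The nilpotency class is at most the dimension (Theorem~\ref{thm:class}). The bound is attained in every dimension (Example~\ref{ex:ut}), and it is the only restriction on the finite quotients of such group shifts (Theorem~\ref{thm:realization}).
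\item Strong transitivity is decidable for GCAs on arbitrary group shifts, uniformly in the dimension (Theorem~\ref{thm:decidable}). Moreover, every surjective GCA can be effectively decomposed into a strongly transitive subsystem and a reversible quotient (Corollary~\ref{cor:decomposition}).
\item On full shifts, strong transitivity over an abelian group $G$ is equivalent to the non-vanishing of at most $|G|$ explicit determinants. This gives a randomized algorithm that is polynomial in $|G|$, $k$, $d$ and $\log\varrho$. It also gives deterministic algorithms without factorization, which are polynomial in the length of the input when either $|G|$ or $k$ is bounded (Theorem~\ref{thm:complexity}).
\end{itemize}

\medskip\noindent
\textbf{Organization of the paper.}
Section~\ref{sec:prelim} collects definitions and known facts. Section~\ref{sec:nilpotent} rules out non-nilpotent alphabets, and Section~\ref{sec:char} proves the characterization. The nilpotency class is the subject of Section~\ref{sec:class}. Section~\ref{sec:decidability} gives the decision procedure for group shifts, and Section~\ref{sec:complexity} treats the complexity on full shifts. Section~\ref{sec:conclusions} lists what remains open.

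\section{Preliminaries}\label{sec:prelim}

\subsection{Group shifts and group cellular automata}

Let $d\geq1$ and let $G$ be a finite group. The identity of any group is denoted by $e$. The profinite group $G^\zzd$ carries the shifts $\sigma^u(a)_v=a_{v+u}$. For $X\subseteq G^\zzd$ and $W\subseteq\zzd$, we write $X|_W$ for the set of restrictions to $W$ of the elements of $X$. A \emph{morphism} of group shifts is a continuous homomorphism commuting with the shifts. Every morphism is given by a local rule, and a GCA on $X$ is a morphism $X\to X$.

The \emph{alphabet} of a group shift $X$ is the group $\{a_0:\ a\in X\}$ of the symbols that actually occur in $X$. It is a quotient of $X$, and $X$ embeds in a power of it. Hence $X$ and its alphabet satisfy the same group laws. In particular, one is nilpotent of class $c$ if and only if the other is.

We put $[a,b]=a^{-1}b^{-1}ab$ and $[a_1,\dots,a_i]=[[a_1,\dots,a_{i-1}],a_i]$. The lower central series of a profinite group $X$ is always taken with closures: $\gamma_1(X)=X$ and $\gamma_{i+1}(X)=\overline{[\gamma_i(X),X]}$.

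In algorithmic statements, a group shift is given by a multiplication table and a finite list of forbidden patterns, and a morphism is given by a local rule. We rely on the following results.
\begin{itemize}
\item[(F1)] Every group shift is defined by finitely many forbidden patterns~\cite{KS}.
\item[(F2)] Given a group shift $X$ and a finite set $W$, one can compute $X|_W$. Inclusion of group shifts is decidable. One can compute images and preimages of group shifts under morphisms, and the restriction of a group shift to a coordinate sublattice $\ZZ^{d'}\times\{0\}$. These algorithms are uniform in the dimension~\cite[Sections~2 and~3]{BK}.
\end{itemize}

\begin{lemma}\label{lem:quotient}
Let $Z\subseteq X$ be group shifts with $Z$ normal in $X$. One can compute a group shift $X'$ and a surjective morphism $\theta:X\to X'$ with kernel $Z$. If $\F$ is a GCA on $X$ with $\F(Z)\subseteq Z$, one can also compute the GCA induced on $X'$.
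\end{lemma}
\begin{proof}
Let $W$ be a finite set containing the domains of the forbidden patterns of $Z$. The group $Z|_W$ is normal in $X|_W$. Define $\theta(a)_v$ as the class of $\sigma^v(a)|_W$ in $X|_W/Z|_W$. Then $\Ker(\theta)=Z$, and $X'=\theta(X)$ is computable by (F2).

The induced map is a GCA, so there is a finite set $V$ such that $\theta(a)|_V$ determines $\theta(\F(a))_0$ for $a\in X$. Whether a given $V$ has this property, and the resulting local rule, can be read from the restriction of $X$ to a large enough finite set. We try all $V$ in turn.
\end{proof}

From now on we regard $X/Z$ as a group shift.

\subsection{Strong transitivity}

\begin{definition}
A continuous map $f$ from a compact metric space $X$ to itself is \emph{strongly transitive} if $\bigcup_{n\geq0}f^n(U)=X$ for all non-empty open $U\subseteq X$.
\end{definition}

For a GCA $\F$ let $\KK(\F)=\bigcup_{n\geq0}\Ker(\F^n)$. This is an increasing union of normal shift-invariant subgroups. The first part of the next lemma is the version for group shifts of~\cite[Lemmas~1 and~3]{CDM}.

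\begin{lemma}\label{lem:kernel}
Let $\F$ be a GCA on a group shift $X$, and let $P=\overline{\KK(\F)}$.
\begin{itemize}
\item[(1)] $\F$ is strongly transitive if and only if $\F$ is surjective and $P=X$.
\item[(2)] If $\F$ is surjective, then $\F^{-1}(P)=P$, and $\F$ induces an automorphism of $X/P$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) Let $\F$ be strongly transitive. A point $y\notin\F(X)$ could not be reached from the non-empty open set $X\setminus\{y\}$, so $\F$ is surjective. Since $e$ is reached from every non-empty open set, $\KK(\F)$ is dense.

Conversely, let $\F$ be surjective with $P=X$, and let $U$ be an open subgroup. Each of its finitely many cosets meets $\KK(\F)$, so $X=U\,\Ker(\F^n)$ for some $n$. Then $\F^n(aU)=\F^n(X)=X$ for all $a\in X$. The cosets of open subgroups form a basis of the topology.

(2) A continuous surjective homomorphism of compact groups is open. Hence $\F^{-1}(P)$ is the closure of $\F^{-1}(\KK(\F))=\KK(\F)$, which is $P$. The map induced on $X/P$ is therefore well defined and bijective.
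\end{proof}

By (1), a finite direct product of strongly transitive GCAs is strongly transitive.

\subsection{Modules of characters}

For a prime $p$, let $\LP=\Fp[x_1^{\pm1},\dots,x_d^{\pm1}]$, with field of fractions $\KP$. For a profinite group $X$, let $M_p(X)$ be the vector space of continuous homomorphisms $X\to\Fp$. If $X$ is a group shift and $\F$ is a GCA on $X$, then $M_p(X)$ is an $\LP[t]$-module under
\[
x^u\varphi=\varphi\circ\sigma^u,\qquad t\varphi=\varphi\circ\F .
\]
It is zero unless $p$ divides the order of the alphabet. We use Pontryagin duality in the following standard form.
\begin{itemize}
\item[(F3)] Let $U$ be a finite $\Fp$-vector space. Then $M_p(U^\zzd)=U^*\otimes\LP$. Taking annihilators is a bijection $Y\mapsto Y^\perp$ from the group shifts in $U^\zzd$ to the $\LP$-submodules of $U^*\otimes\LP$, and $M_p(Y)=(U^*\otimes\LP)/Y^\perp$.
\end{itemize}
This bijection is effective. If the forbidden patterns of $Y$ have their domains in a finite set $W$, then the linear equations of $Y|_W$ generate $Y^\perp$. Conversely, generators of $Y^\perp$ are local equations defining $Y$.

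Let $X$ be any group shift. By Lemma~\ref{lem:quotient}, its quotient by the closed subgroup generated by commutators and $p$-th powers is a group shift $Y$ as in (F3), and $M_p(X)=M_p(Y)$. Hence \emph{$M_p(X)$ is always finitely generated over $\LP$}.

\section{Non-nilpotent alphabets}\label{sec:nilpotent}

By a \emph{chief factor} $A/B$ of a group shift $X$ we mean a pair $B\subsetneq A$ of open normal subgroups with no normal subgroup of $X$ strictly between them. Its \emph{centralizer} is the open subgroup $\{a\in X:\ [A,a]\subseteq B\}$. For $v\in\zzd$ let $K_v=\{a\in X:\ a_v=e\}$. We first show that the action of $X$ on a chief factor depends on a single cell.

\begin{lemma}\label{lem:centralizer}
The centralizer of every chief factor of $X$ contains $K_v$ for some $v\in\zzd$.
\end{lemma}
\begin{proof}
Let $A/B$ be a chief factor. Since $B$ is open, it contains $K_{v_1}\cap\dots\cap K_{v_m}$ for some cells $v_1,\dots,v_m$. Suppose that no $K_{v_i}$ centralizes $A/B$. For each $i$, the normal subgroup $[A,K_{v_i}]B$ lies in $A$ and strictly contains $B$, so it equals $A$. Applying these equalities successively in $X/B$ gives
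\[
[A,K_{v_1},\dots,K_{v_m}]\,B=A .
\]
The subgroups $K_{v_i}$ are normal, so the iterated commutator lies in each of them, and hence in $B$. This contradicts $B\neq A$.
\end{proof}

\begin{theorem}\label{thm:nilpotent}
If a group shift $X$ carries a strongly transitive GCA, then $X$ is nilpotent.
\end{theorem}
\begin{proof}
Let $\F$ be the GCA, and let $\mathcal C$ be the set of centralizers of chief factors of $X$. The shifts act on $\mathcal C$. Only finitely many subgroups of $X$ contain $K_0$, so by Lemma~\ref{lem:centralizer} this action has finitely many orbits.

Let $A/B$ be a chief factor with centralizer $C$. Since $\F$ is surjective, it induces an isomorphism $X/\F^{-1}(B)\to X/B$. Thus $\F^{-1}(A)/\F^{-1}(B)$ is a chief factor with centralizer $\F^{-1}(C)$. The map $C\mapsto\F^{-1}(C)$ from $\mathcal C$ to itself is injective, again because $\F$ is surjective, and it commutes with the shifts. So it maps each orbit onto an orbit, and distinct orbits onto distinct orbits. As there are finitely many orbits, it is a bijection.

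Consequently, for all $C\in\mathcal C$ and $n\geq0$ there is $C_n\in\mathcal C$ with $C=\F^{-n}(C_n)\supseteq\Ker(\F^n)$. Since $C$ is closed and $\KK(\F)$ is dense, $C=X$. In particular, all chief factors of the alphabet $X/K_0$ are central. Hence the alphabet is nilpotent, and so is $X$.
\end{proof}

\section{Characterization of strongly transitive GCAs}\label{sec:char}

We say that an element $t$ of a ring $R$ is \emph{separating} on an $R$-module $M$ if multiplication by $t$ is injective on $M$ and $\bigcap_{n\geq0}t^nM=0$.

\begin{lemma}\label{lem:krull}
Let $M$ be a finitely generated module over a commutative noetherian ring $R$. Then $t\in R$ is separating on $M$ if and only if every associated prime $\pp$ of $M$ satisfies $t\notin\pp$ and $\pp+tR\neq R$.
\end{lemma}
\begin{proof}
The set of zero divisors on $M$ is the union of the associated primes, which settles injectivity. By Krull's theorem~\cite[Theorem~10.17]{AM}, $\bigcap_nt^nM$ consists of the elements annihilated by some element of $1+tR$. It is therefore non-zero if and only if $1+tR$ meets an associated prime $\pp$, that is, if and only if $\pp+tR=R$ for some such $\pp$.
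\end{proof}

\begin{theorem}\label{thm:char}
For a GCA $\F$ on a group shift $X$, the following conditions are equivalent:
\begin{itemize}
\item[(1)] $\F$ is strongly transitive;
\item[(2)] $X$ is nilpotent, and $t$ is separating on $M_p(X)$ for every prime $p$;
\item[(3)] $X$ is nilpotent, and for every prime $p$, every associated prime $\pp$ of the $\LP[t]$-module $M_p(X)$ satisfies $t\notin\pp$ and $1\notin\pp+(t)$.
\end{itemize}
\end{theorem}
\begin{proof}
Conditions (2) and (3) are equivalent by Lemma~\ref{lem:krull}.

\emph{(1) implies (2).} The group $X$ is nilpotent by Theorem~\ref{thm:nilpotent}. Since $\F$ is surjective, $t$ is injective on $M_p(X)$. An element of $t^nM_p(X)$ vanishes on $\Ker(\F^n)$. So an element of $\bigcap_nt^nM_p(X)$ vanishes on the dense set $\KK(\F)$, and it is zero.

\emph{(2) implies (1).} Every proper closed subgroup of $X$ is annihilated by a non-zero element of some $M_p(X)$. Indeed, its image in some finite continuous quotient of $X$ is proper, and the maximal subgroups of a finite nilpotent group are normal of prime index.

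If $\F(X)\neq X$, this gives $\varphi\neq0$ with $t\varphi=0$. Hence $\F$ is surjective. Let $P=\overline{\KK(\F)}$. By Lemma~\ref{lem:kernel}(2), $t$ is bijective on the submodule $M_p(X/P)$ of $M_p(X)$. This submodule thus lies in $\bigcap_nt^nM_p(X)=0$, for every $p$. Hence $P=X$, and Lemma~\ref{lem:kernel}(1) applies.
\end{proof}

\section{The nilpotency class}\label{sec:class}

Both the upper bound and the general construction in this section use the following standard link between commutators and tensors. Tensor products are taken over the ground field. An endomorphism of $X$ acts on $M_p(X)^{\otimes i}$ by acting on all the factors simultaneously.

\begin{lemma}\label{lem:tensor}
For every profinite group $X$ and every $i\geq1$ there is an injective linear map
\[
M_p\big(\gamma_i(X)/\gamma_{i+1}(X)\big)\longrightarrow M_p(X)^{\otimes i}
\]
that commutes with the action of every continuous endomorphism of $X$.
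\end{lemma}
\begin{proof}
View $M_p(X)^{\otimes i}$ as a space of functions of $i$ variables in $X$, and send $\psi$ to the function $(a_1,\dots,a_i)\mapsto\psi([a_1,\dots,a_i])$. This function is continuous, so it depends only on the images of its arguments in a finite continuous quotient of $X$. It is a homomorphism in each variable. Hence it is a multilinear form on a finite elementary abelian $p$-quotient of $X$, and it belongs to $M_p(X)^{\otimes i}$. The map is injective because the commutators $[a_1,\dots,a_i]$ generate a dense subgroup of $\gamma_i(X)/\gamma_{i+1}(X)$. It commutes with endomorphisms because they preserve commutators.
\end{proof}

\subsection{The upper bound}

Fix a prime $p$, let $\Fb$ be an algebraic closure of $\Fp$, and let $R=\Fb[x_1^{\pm1},\dots,x_d^{\pm1},t]$. This is the coordinate ring of $\Omega=(\Fb^\times)^d\times\Fb$, whose points we multiply coordinatewise. Topological terms applied to subsets of $\Omega$ refer to the Zariski topology.

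\begin{lemma}\label{lem:zerodivisor}
Let $M$ be a finitely generated $R$-module, and let $g\in R^{\otimes c}$ annihilate a non-zero element of $M^{\otimes c}$. Then $g$ vanishes on a product $V_1\times\dots\times V_c\subseteq\Omega^c$, where each $V_i$ is the zero set of an associated prime of $M$.
\end{lemma}
\begin{proof}
By primary decomposition, $M$ embeds in a finite direct sum of finitely generated modules $Q$, each of which has a single associated prime $\pp$, and this prime is associated to $M$. The submodules $Q_j=\{q\in Q:\ \pp^jq=0\}$ form a finite filtration of $Q$. The elements of $R\setminus\pp$ act injectively on $Q$, so $Q_{j+1}/Q_j$ is torsion-free over $R/\pp$. Being finitely generated, it embeds in a free $R/\pp$-module. Hence $M$ has a finite filtration in which each factor embeds in a free module over $R/\pp$, for some associated prime $\pp$ of $M$.

Tensor products over a field are exact. So $M^{\otimes c}$ has a finite filtration by $R^{\otimes c}$-submodules whose factors embed in free modules over rings $R/\pp_1\otimes\dots\otimes R/\pp_c$, with all $\pp_i$ associated to $M$. Such a ring is the coordinate ring of an irreducible variety $V_1\times\dots\times V_c$, so it is a domain. If $g$ were non-zero in all these domains, it would act injectively on every factor, and hence on $M^{\otimes c}$.
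\end{proof}

\begin{lemma}\label{lem:geometry}
Let $V_1,\dots,V_c\subseteq\Omega$ be irreducible closed sets, on each of which $t$ vanishes somewhere but not everywhere. Suppose that some $h\in R$, monic as a polynomial in $t$, vanishes on the set of products $V_1\cdots V_c$. Then $\dim V_1\geq1$ and $c\leq d+1-\dim V_1$.
\end{lemma}
\begin{proof}
Since $t$ is not constant on $V_1$, we have $\dim V_1\geq1$. Let $T=(\Fb^\times)^{d+1}$ and $V_i^\circ=V_i\cap T$, a dense open subset of $V_i$. Let $W_j$ be the closure of $V_1^\circ\cdots V_j^\circ$ in $T$. Each $W_j$ is irreducible, $\dim W_1=\dim V_1$, and $\dim W_c\leq d$ because $h$ vanishes on $W_c$. It suffices to prove that $\dim W_j>\dim W_{j-1}$ for $2\leq j\leq c$.

For every $v\in V_j^\circ$ we have $vW_{j-1}\subseteq W_j$. Suppose that the dimensions are equal. Then all these inclusions are equalities, by irreducibility. Thus $V_j^\circ$ lies in a single coset of the closed subgroup
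\[
S=\{s\in T:\ sW_{j-1}=W_{j-1}\}.
\]
Since $h$ is monic in $t$, the set $W_c$ contains no coset of $T_0=\{1\}^d\times\Fb^\times$. Neither does $W_{j-1}$, because a translate of it lies in $W_c$. Hence $T_0\not\subseteq S$.

A closed subgroup of a torus is an intersection of kernels of characters~\cite[\S8]{Borel}. So some monomial $x^ut^m$ with $m\neq0$ equals $1$ on $S$, and we may assume $m>0$. This monomial is regular on $\Omega$. It is a non-zero constant on $V_j^\circ$, and therefore on $V_j$. This is impossible, because $t$ has a zero on $V_j$.
\end{proof}

\begin{theorem}\label{thm:class}
If a $d$-dimensional group shift $X$ carries a strongly transitive GCA, then $X$ is nilpotent of class at most $d$. In particular, $X$ is abelian if $d=1$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:nilpotent}, $X$ is nilpotent, and we may assume that its class $c$ is at least $1$. Then $\gamma_c(X)$ is a non-trivial abelian group shift, which the GCA maps into itself. Choose $p$ with $M_p(\gamma_c(X))\neq0$. This module is finitely generated over $\LP$, so it is annihilated by a monic polynomial $h\in\LP[t]$~\cite[Proposition~2.4]{AM}.

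Let $M=M_p(X)\otimes\Fb$. Define $g\in R^{\otimes c}$ by $g(v_1,\dots,v_c)=h(v_1\cdots v_c)$; that is, $g$ is obtained from $h$ by replacing each monomial $x^ut^m$ with $(x^ut^m)^{\otimes c}$. By Lemma~\ref{lem:tensor}, $g$ annihilates a non-zero element of $M^{\otimes c}$. By Lemma~\ref{lem:zerodivisor}, $h$ vanishes on $V_1\cdots V_c$, where the $V_i$ are zero sets of associated primes of $M$.

As an $\Fp[t]$-module, $M$ is a direct sum of copies of $M_p(X)$. So $t$ is separating on $M$ by Theorem~\ref{thm:char}. By Lemma~\ref{lem:krull} and the Nullstellensatz, $t$ vanishes somewhere but not everywhere on each $V_i$. Lemma~\ref{lem:geometry} now gives $c\leq d+1-\dim V_1\leq d$.
\end{proof}

If $X$ is a full shift, then $M_p(X)$ is free over $\LP$ and $\dim V_1=d$. In that case the proof gives $c\leq1$, as in~\cite[Theorem~2]{CDM}.

\subsection{Sharpness of the bound}

\begin{example}\label{ex:ut}
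Let $G$ be the group of upper unitriangular matrices over $\Fp$ with rows and columns indexed by $0,\dots,d$. It has class $d$. A configuration $a\in G^\zzd$ is a matrix of functions $a^{ij}:\zzd\to\Fp$. Let $X$ be the set of configurations in which, for all $i<j$, the value $a^{ij}(v)$ depends only on the coordinates $v_{i+1},\dots,v_j$ of $v$. The formula $(ab)^{ij}=\sum_{i\leq l\leq j}a^{il}b^{lj}$ shows that $X$ is a group shift. It contains the constant configurations, so its alphabet is $G$.

Let $\sigma_1,\dots,\sigma_d$ be the unit shifts. For $i\leq j$ put
\[
T_{ij}=(1+\sigma_{i+1})\cdots(1+\sigma_j),\qquad \F(a)^{ij}=T_{ij}\,a^{ij},
\]
where $T_{ii}$ is the identity. The functions $a^{il}$ and $b^{lj}$ depend on disjoint sets of coordinates, so $T_{ij}(a^{il}b^{lj})=(T_{il}a^{il})(T_{lj}b^{lj})$. Hence $\F$ is a GCA on $X$.

As a dynamical system, $\F$ is the product over $i<j$ of the linear automata $T_{ij}$ on the full shifts $\Fp^{\ZZ^{j-i}}$. Each of them is given by a Laurent polynomial that is neither zero nor a unit. By Theorem~\ref{thm:char} and Lemma~\ref{lem:kernel}, each $T_{ij}$ is surjective and $\KK(T_{ij})$ is dense. The same then holds for $\F$, so $\F$ is strongly transitive.
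\end{example}

To obtain every nilpotent group of class at most $d$, we need a module whose first $d$ tensor powers are finitely generated over $\LP$. The use of valuations for such questions comes from the theory of metabelian groups; see Bieri and Groves~\cite{BG}. We prove the case we need.

\begin{lemma}\label{lem:tame}
Let $f_1,\dots,f_d\in\Fp[s]$ be distinct monic irreducible polynomials. Let $M=\Fp[s,(f_1\cdots f_d)^{-1}]$, with $x_j$ acting as multiplication by $f_j$. For $1\leq i\leq d$, the module $M^{\otimes i}$, on which $x_j$ acts on all factors simultaneously, is finitely generated over $\LP$.
\end{lemma}
\begin{proof}
We identify $M^{\otimes i}$ with the subring of $\Fp(s_1,\dots,s_i)$ generated by the elements $s_l$ and $f_j(s_l)^{-1}$. Then $x_j$ acts as multiplication by $\xi_j=\prod_{l}f_j(s_l)$. It suffices to show that these generators are integral over $\Fp[\xi_1^{\pm1},\dots,\xi_d^{\pm1}]$. By~\cite[Corollary~5.22]{AM}, we must show that they have non-negative value under every valuation $\nu$ of $\Fp(s_1,\dots,s_i)$ with $\nu(\xi_1)=\dots=\nu(\xi_d)=0$.

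Suppose that $\nu(s_l)<0$ for some $l$. Then $\nu(f_j(s_l))<0$ for all $j$. So for each $j$ there is an index $l_j$ with $\nu(f_j(s_{l_j}))>0$. This forces $\nu(s_{l_j})\geq0$, and hence $l_j\neq l$. If $l_j=l_{j'}$ with $j\neq j'$, a B\'ezout identity for $f_j$ and $f_{j'}$ gives $\nu(1)>0$, which is false. Thus $l,l_1,\dots,l_d$ are distinct, contradicting $i\leq d$.

Hence $\nu(s_l)\geq0$ for all $l$. For each $j$, the values $\nu(f_j(s_l))$ are then non-negative with sum zero, so they all vanish.
\end{proof}

\begin{theorem}\label{thm:realization}
For a finite group $H$ and $d\geq1$, the following conditions are equivalent:
\begin{itemize}
\item[(1)] $H$ is a continuous quotient of a $d$-dimensional group shift that carries a strongly transitive GCA;
\item[(2)] $H$ is nilpotent of class at most $d$.
\end{itemize}
\end{theorem}
\begin{proof}
Theorem~\ref{thm:class} shows that (1) implies (2). For the converse, by taking direct products we may assume that $H$ is a non-trivial $p$-group. Let $q$ be its exponent, and suppose that it is generated by $r$ elements.

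\emph{An abelian system.} Choose distinct monic irreducible polynomials $f_0,\dots,f_d\in\Fp[s]$, and lift them to monic polynomials over $\ZZ/q\ZZ$ with the same names. The ring
\[
B=(\ZZ/q\ZZ)[s,(f_1\cdots f_d)^{-1}]
\]
is flat, and hence free, over the local artinian ring $\ZZ/q\ZZ$. Its Pontryagin dual $Y$ is thus a product of copies of $\ZZ/q\ZZ$. Multiplication by $f_1,\dots,f_d$ induces an action of $\zzd$ on $Y$, and multiplication by $f_0$ induces an endomorphism commuting with this action. We have $M_p(Y)\cong(q/p)B\cong B/pB$. This is the module $M$ of Lemma~\ref{lem:tame}, with $t$ acting as $f_0$. Since $f_0$ is a non-zero non-unit of the principal ideal domain $M$, the element $t$ is separating on $M$.

\emph{A nilpotent system.} Take the free pro-$p$ product of $r$ copies of $Y$~\cite[Section~9.1]{RZ}, and let $X$ be its quotient by the term $\gamma_{d+1}$ of its lower central series. Any $r$ continuous homomorphisms from $Y$ to a pro-$p$ group of class at most $d$ extend uniquely to $X$. Therefore $X$ maps continuously onto $H$, the group $X/\gamma_2(X)$ is a product of $r$ copies of $Y$, and $M_p(X)=M^{\oplus r}$. For the same reason, the action and the endomorphism on $Y$ induce an action $\sigma$ of $\zzd$ on $X$ and a continuous endomorphism $\F$ of $X$ commuting with $\sigma$.

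\emph{$X$ is a group shift.} For $1\leq i\leq d$, let $D_i$ be the Pontryagin dual of $\gamma_i(X)/\gamma_{i+1}(X)$. It is a module over the noetherian ring $\ZZ[x_1^{\pm1},\dots,x_d^{\pm1}]$, and $qD_i=0$ by the multilinearity of commutators. Write $D_i[m]$ for the kernel of multiplication by $m$. By Lemma~\ref{lem:tensor}, $D_i[p]$ embeds in $(M^{\oplus r})^{\otimes i}$, so it is finitely generated by Lemma~\ref{lem:tame}. Multiplication by $p^j$ embeds $D_i[p^{j+1}]/D_i[p^j]$ in $D_i[p]$. Hence $D_i$ is finitely generated.

Fix finitely many generators of each $D_i$. Choose an open normal subgroup $U$ of $X$ such that, for every $i$, the generators of $D_i$ are trivial on $U\cap\gamma_i(X)$. Define $\theta:X\to(X/U)^\zzd$ by $\theta(a)_v=\sigma^v(a)U$. If $a\in\Ker(\theta)\cap\gamma_i(X)$, then all translates of the generators of $D_i$ are trivial at $a$, so $a\in\gamma_{i+1}(X)$. Thus $\theta$ is injective, and it identifies $(X,\sigma)$ with a group shift.

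Finally, $t$ is separating on $M_p(X)=M^{\oplus r}$, and $M_\ell(X)=0$ for all primes $\ell\neq p$. So $\F$ is strongly transitive by Theorem~\ref{thm:char}.
\end{proof}

\section{Decidability on group shifts}\label{sec:decidability}

To apply Theorem~\ref{thm:char} we must compute $M_p(X)$, and so we must divide $X$ by $\gamma_2(X)$. Fact (F2) does not directly provide this subgroup, because the commutator map is not a morphism. Nor is it enough to consider products of a bounded number of commutators. In Example~\ref{ex:ut} with $d=2$, the entry $a^{02}$ of a commutator is a $\ZZ\times\ZZ$ matrix of rank at most $2$, whereas all $\ZZ\times\ZZ$ matrices occur in $\gamma_2(X)$. We handle this by passing to a higher dimension, where multilinear maps become linear.

\begin{lemma}\label{lem:span}
Let $U$ and $E$ be finite $\Fp$-vector spaces, $\beta:U^c\to E$ a multilinear map, and $Y\subseteq U^\zzd$ a group shift. Let $Z\subseteq E^\zzd$ be the closed linear span of the configurations
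\[
v\longmapsto\beta(y^1_v,\dots,y^c_v),\qquad y^1,\dots,y^c\in Y .
\]
Then $Z$ is a group shift that can be computed from $Y$ and $\beta$.
\end{lemma}
\begin{proof}
Let $T\subseteq(U^{\otimes c})^{\ZZ^{cd}}$ be the closed linear span of the configurations
\[
(v_1,\dots,v_c)\longmapsto y^1_{v_1}\otimes\dots\otimes y^c_{v_c},\qquad y^1,\dots,y^c\in Y .
\]
It is a $cd$-dimensional group shift. Put $\Lambda=U^*\otimes\LP$. The continuous linear forms on $(U^{\otimes c})^{\ZZ^{cd}}$ are the elements of $\Lambda^{\otimes c}$. Such a form vanishes on $T$ if and only if it defines the zero function of $(y^1,\dots,y^c)$, that is, if and only if its image in $M_p(Y)^{\otimes c}=(\Lambda/Y^\perp)^{\otimes c}$ is zero. Hence
\[
T^\perp=\sum_{i=1}^c\Lambda^{\otimes(i-1)}\otimes Y^\perp\otimes\Lambda^{\otimes(c-i)} .
\]
Generators of $Y^\perp$ and a basis of $U^*$ give finitely many generators of $T^\perp$ over $\LP^{\otimes c}$, the ring of Laurent polynomials in $cd$ variables. So $T$ is computable by (F3).

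The automorphism $(v_1,\dots,v_c)\mapsto(v_1,v_2-v_1,\dots,v_c-v_1)$ of $\ZZ^{cd}$ maps the diagonal $\{(v,\dots,v)\}$ onto $\zzd\times\{0\}$. By (F2), we can compute the restriction of $T$ to the diagonal, and then its cellwise image under the linear map $U^{\otimes c}\to E$ induced by $\beta$. These operations are continuous linear maps between compact groups, so they send closed spans onto closed spans. The result is $Z$.
\end{proof}

\begin{proposition}\label{prop:presentation}
Given a nilpotent group shift $X$, a GCA $\F$ on $X$ and a prime $p$, one can compute a finite presentation of the $\LP[t]$-module $M_p(X)$.
\end{proposition}
\begin{proof}
\emph{Reduction to the abelian case.} Suppose that the alphabet $G$ has class $c\geq2$. Let $m$ be the exponent of the central subgroup $\gamma_c(G)$, and let $\ell$ be a prime divisor of $m$. The map
\[
\beta(g_1,\dots,g_c)=[g_1,\dots,g_c]^{m/\ell}
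\]
is a homomorphism in each variable, with values in the $\mathbb F_\ell$-vector space $E=\{g\in\gamma_c(G):\ g^\ell=e\}$. So it induces a multilinear map $U^c\to E$, where $U$ is the largest elementary abelian $\ell$-quotient of $G$. Apply Lemma~\ref{lem:span} to the image of $X$ in $U^\zzd$. This computes
\begin{equation}\label{eq:Z}
Z=\overline{\big\langle\,[a_1,\dots,a_c]^{m/\ell}:\ a_1,\dots,a_c\in X\,\big\rangle}.
\end{equation}
The group shift $Z$ is central in $X$, it is contained in $\gamma_2(X)$, and $\F(Z)\subseteq Z$. Using Lemma~\ref{lem:quotient}, replace $X$ by $X/Z$ and $\F$ by the induced GCA. This does not change $M_p(X)$.

The new alphabet may be larger than $G$. However, it has class at most $c$ and satisfies the law $[g_1,\dots,g_c]^{m/\ell}=e$. So the pair $(c,m)$ decreases lexicographically, and after finitely many steps $X$ is abelian.

\emph{The abelian case.} Now $a\mapsto a^p$ is a morphism, so its image is computable. Dividing by this image gives a group shift $Y\subseteq(\Fp^n)^\zzd$ with $M_p(Y)=M_p(X)$. The local rule of the GCA induced on $Y$ is a linear map $Y|_V\to\Fp^n$ for some finite set $V$. Extend it linearly to $(\Fp^n)^V$. The resulting GCA on the full shift acts on the module $\LP^n$ of linear forms by a matrix $A$, and $AY^\perp\subseteq Y^\perp$. By (F3), $M_p(Y)$ is the quotient of $\LP[t]^n$ by the submodule generated by the columns of $tI-A$ and by generators of $Y^\perp$.
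\end{proof}

\begin{algorithm}[ht]
\caption{Strong transitivity on a group shift}\label{alg:main}
\KwIn{A group shift $X$ and a GCA $\F$ on $X$}
\KwOut{Whether $\F$ is strongly transitive}
compute the alphabet $G$ of $X$\;
\If{$G$ is not nilpotent}{\KwRet{\tt false}\;}
\ForEach{prime $p$ dividing $|G|$}{
  compute a presentation of $M_p(X)$ by Proposition~\ref{prop:presentation}\;
  \ForEach{associated prime $\pp$ of $M_p(X)$}{
    \If{$t\in\pp$ {\bf or} $1\in\pp+(t)$}{\KwRet{\tt false}\;}
  }
}
\KwRet{\tt true}\;
\end{algorithm}

\begin{theorem}\label{thm:decidable}
There is an algorithm that takes a dimension $d$, a finite group $G$, a group shift $X\subseteq G^\zzd$ and a GCA $\F$ on $X$, and decides whether $\F$ is strongly transitive.
\end{theorem}
\begin{proof}
Algorithm~\ref{alg:main} is correct by Theorem~\ref{thm:char}. The alphabet is computable by (F2), and the presentations by Proposition~\ref{prop:presentation}. The ring $\LP[t]$ is a quotient of a polynomial ring over $\Fp$. Over such a polynomial ring, the associated primes of a finitely presented module are computable, and ideal membership is decidable~\cite{Seidenberg,EHV}.
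\end{proof}

\begin{corollary}\label{cor:decomposition}
Let $\F$ be a surjective GCA on a group shift $X$. There is a unique group shift $P\subseteq X$ such that $\F^{-1}(P)=P$ and $\F|_P$ is strongly transitive. It is normal, the GCA induced on $X/P$ is reversible, and $P$ can be computed from $X$ and $\F$.
\end{corollary}
\begin{proof}
If a group shift $P\subseteq X$ satisfies $\F^{-1}(P)=P$, then $\F(P)=P$ and $\KK(\F|_P)=\KK(\F)$. By Lemma~\ref{lem:kernel}, the two conditions therefore hold exactly for $P=\overline{\KK(\F)}$, which is normal and has a reversible quotient. By (F1), we can enumerate all group shifts in $G^\zzd$ by listing a finite set $W$ and a subgroup of allowed patterns in $G^W$. For each of them, we test the inclusion in $X$ and the two conditions using (F2) and Theorem~\ref{thm:decidable}.
\end{proof}

\section{Computational complexity on full shifts}\label{sec:complexity}

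\noindent
\textbf{Input and cost model.}
In this section $X=G^\zzd$ and $\F(a)_v=h_1(a_{v+v_1})\cdots h_k(a_{v+v_k})$, where the $h_j$ are endomorphisms of $G$. As in~\cite{CDM}, the input consists of the multiplication table of $G$, the tables of the $h_j$, and the vectors $v_j$. We write these vectors in binary and count bit operations. Let $N=|G|$, and let $\varrho$ be the least positive integer with $\|v_j\|_\infty\leq\varrho$ for all $j$. The length of the input is polynomial in $N$, $k$, $d$ and $\log\varrho$. By contrast, the bound of~\cite[Theorem~7]{CDM} contains the factor $(2\varrho\log_2N+1)^{2d}$, and its algorithm also factors multivariate polynomials.

\medskip\noindent
\textbf{A criterion without factorization.}
Let a bar denote the automorphism $x^u\mapsto x^{-u}$ of $\LP$, applied to the entries of matrices and to the coefficients of polynomials in $t$. Let $\wedge^rA$ be the matrix of $r\times r$ minors of $A$.

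\begin{proposition}\label{prop:det}
Let $t$ act on $\LP^n$ by an $n\times n$ matrix $A$ over $\LP$. Then $t$ is separating if and only if
\begin{equation}\label{eq:det}
\det\big(\wedge^rA\otimes\wedge^r\bar A-\alpha I\big)\neq0\qquad\text{for all }1\leq r\leq n\text{ and }\alpha\in\Fp .
\end{equation}
\end{proposition}
\begin{proof}
Let $\chi_A$ be the characteristic polynomial of $A$. Its monic factors in $\KP[t]$ lie in $\LP[t]$, because $\LP$ is integrally closed. The matrix $A$ is injective if and only if $\det(A)\neq0$. In that case, by~\cite[Theorem~5]{CDM}, $\bigcap_mA^m\LP^n\neq0$ if and only if some monic irreducible factor of $\chi_A$ has a unit as its constant term. Thus $t$ fails to be separating if and only if some monic irreducible factor $g$ of $\chi_A$ satisfies $g(0)=bx^u$, with $u\in\zzd$ and $b\in\Fp$ possibly zero.

The eigenvalues of $\wedge^rA\otimes\wedge^r\bar A$ are the products of $r$ eigenvalues of $A$ and $r$ eigenvalues of $\bar A$, chosen from the lists of eigenvalues with multiplicity.

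Suppose that a factor $g$ as above exists, and let $r=\deg g$. The product of its roots is $(-1)^rbx^u$. The product of the roots of the factor $\bar g$ of $\chi_{\bar A}$ is $(-1)^rbx^{-u}$. So~\eqref{eq:det} fails for $\alpha=b^2$.

Conversely, suppose that~\eqref{eq:det} fails for $r$ and $\alpha$. If $\alpha=0$, then $\det(A)=0$ and we take $g=t$. Let $\alpha\neq0$. All eigenvalues of $A$ and $\bar A$ are integral over $\LP$, and a product of $2r$ of them equals $\alpha$. Hence some eigenvalue $\lambda$ of $A$ has an integral inverse. Let $g$ be the minimal polynomial of $\lambda$ over $\KP$. All its roots are conjugate to $\lambda$, so they have integral inverses too. Therefore $g(0)^{-1}\in\KP$ is integral over $\LP$, and $g(0)$ is a unit of $\LP$.
\end{proof}

\medskip\noindent
\textbf{The decision procedure.}
We reject if $G$ is non-abelian~\cite[Theorem~2]{CDM}. Otherwise, for each prime $p$ dividing $N$, we choose a basis of $G/G^p\cong\Fp^{n_p}$, where $G^p$ is the subgroup of $p$-th powers. We then compute the matrices $H_j$ of the maps induced by the $h_j$. This takes polynomial time. We have $M_p(X)=\LP^{n_p}$, and $t$ acts by
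\[
A_p=\sum_{j=1}^kH_j^T\,x^{v_j}.
\]
By Theorem~\ref{thm:char} and Proposition~\ref{prop:det}, $\F$ is strongly transitive if and only if every $A_p$ satisfies~\eqref{eq:det}.

The number of determinants to test is $\sum_ppn_p\leq\sum_pp^{n_p}\leq N$. Each has order $\binom{n_p}{r}^2\leq4^{n_p}\leq N^2$. Hence each is a polynomial of degree at most $\delta=2N^2\lceil\log_2N\rceil$ in the monomials $x^{\pm v_1},\dots,x^{\pm v_k}$.

\begin{theorem}\label{thm:complexity}
Strong transitivity of GCAs on full shifts can be decided, without factoring polynomials, within the following bounds.
\begin{itemize}
\item[(1)] The problem is in $\mathsf{RP}$. That is, a randomized algorithm running in time polynomial in $N$, $k$, $d$ and $\log\varrho$ accepts every strongly transitive GCA with probability at least $1/2$, and never accepts any other GCA.
\item[(2)] There is a deterministic algorithm that is polynomial in $k$, $d$ and $\log\varrho$ for fixed $N$; in $N$, $d$ and $\log\varrho$ for fixed $k$; and in $N$, $k$ and $\varrho$ for fixed $d$.
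\end{itemize}
\end{theorem}
\begin{proof}
We may assume that $G$ is abelian and non-trivial.

(1) After multiplication by a monomial, each determinant is an ordinary polynomial in $x_1,\dots,x_d$ of total degree at most $2d\delta\varrho$. Let $b=\lceil\log_2(4Nd\delta\varrho)\rceil$. For each prime $p$ dividing $N$, construct the field with $p^{b+1}$ elements. This takes deterministic time polynomial in $p\leq N$ and $b$~\cite{Shoup}. Draw the coordinates of a point $z$ independently and uniformly from a fixed set of $2^b$ non-zero elements of this field. Compute the values $z^{\pm v_j}$ by repeated squaring, and evaluate the minors and the determinants at $z$ by Gaussian elimination. Accept if all the determinants have non-zero values.

The running time is as claimed. If some determinant is the zero polynomial, the algorithm rejects. Otherwise, by the Schwartz--Zippel lemma~\cite{Schwartz}, it rejects with probability at most $N\cdot2d\delta\varrho/2^b\leq1/2$.

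(2) Expand the minors and the determinants with Berkowitz's division-free algorithm~\cite{Berkowitz}, storing Laurent polynomials as lists of their non-zero terms. The number of ring operations is polynomial in $N$. Every intermediate result is a polynomial of degree at most $\delta$ in the monomials $x^{\pm v_j}$. So its number of terms is at most
\[
\min\big\{(2k+1)^\delta,\ (2\delta+1)^k,\ (2\delta\varrho+1)^d\big\},
\]
and each exponent vector has $O(d\log(\delta\varrho))$ bits. The three entries of the minimum give the three bounds.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Strong transitivity of GCAs is decidable on all group shifts. The commutativity that it forces on full shifts is replaced, in general, by nilpotency of class at most the dimension, and this bound is exact. On nilpotent group shifts the property depends only on the abelianization, which can be computed. On full shifts, factorization can be replaced by testing a few determinants.

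We leave the following questions open.
\begin{itemize}
\item The algorithm of Theorem~\ref{thm:complexity}(1) is randomized, and we do not know a deterministic one with the same running time. Such an algorithm would also decide surjectivity of linear cellular automata within that time, since the matrix $(1+x_{d+1})A$ defines a strongly transitive automaton in dimension $d+1$ if and only if $\det(A)\neq0$.
\item We give no time bound for Algorithm~\ref{alg:main}. Each quotient by a subgroup~\eqref{eq:Z} may enlarge the alphabet, and the complexity of the problem on group shifts remains to be determined.
\item The proofs of Theorem~\ref{thm:nilpotent} and of the equivalence of (1) and (2) in Theorem~\ref{thm:char} remain valid when $\zzd$ is replaced by any countable group. The bound on the class and the algorithm use commutative algebra. We do not know whether they have analogues over polycyclic groups.
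\end{itemize}

\end{document}
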